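\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\one}{{\bf 1}}
\newcommand{\FF}{{\mathcal F}_0}
\newcommand{\cA}{{\mathcal A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[Short-range inverse scattering on the lattice]{Inverse scattering for discrete Schr\"odinger operators with short-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider discrete Schr\"odinger operators on ${\bf Z}^d$, $d\geq 3$ odd, with real potentials of order $O(|n|^{-\rho})$, $\rho>1$. We prove that the potential is uniquely determined by the S-matrix on an arbitrarily small interval around the center of the spectrum. No smallness or regularity is assumed. Thus the uniqueness theorem of Faddeev and Sait\=o holds on these lattices in the whole short-range class, although there is no high-energy limit.
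\end{abstract}

\maketitle

\section{Introduction}

This paper deals with uniqueness in inverse scattering for the Schr\"odinger operator $H=H_0+V$ on the square lattice ${\bf Z}^d$, where $d\geq3$ is odd. Here $H_0$ is the adjacency operator, with spectrum $[-2d,2d]$. The potential is real and short-range in the usual sense: $V(n)=O(|n|^{-\rho})$ for some $\rho>1$. We prove that two such potentials coincide if their S-matrices agree on some interval around $\lambda=0$ (Theorem \ref{main}). In particular, on ${\bf Z}^3$ the scattering operator determines every short-range potential. The potential may be large and may oscillate arbitrarily, and no data on bound states are needed.

For $-\Delta+V$ on ${\bf R}^d$, uniqueness goes back to Faddeev \cite{Fa56}. It was extended to the short-range class by Sait\=o \cite{Sa}; see also Enss-Weder \cite{EW}. These proofs let the energy tend to infinity, where the Born approximation becomes exact. One fixed energy determines exponentially decaying potentials in three dimensions (Novikov \cite{No}), whereas in the plane there are Schwartz potentials which are transparent at a given energy (Grinevich-Novikov \cite{GN}).

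On the lattice the energy is bounded, and the published uniqueness theorems known to us in dimension $d\geq2$ concern finitely supported perturbations. Isozaki-Korotyaev \cite{IK} replaced the high-energy limit by continuation to complex energies, and recovered such potentials from the S-matrix at all energies. Isozaki-Morioka \cite{IM} showed that one energy suffices, taken near an edge of the spectrum if $d\geq3$. Other lattices are treated by Ando \cite{An} and Ando-Isozaki-Morioka \cite{AIM}. These arguments start from the outermost points of the support, as does the diagonal layer stripping for resistor networks (\cite{CM}, \cite{DJ}). A potential with power decay has no outermost points, and in general its S-matrix has no analytic continuation.

We therefore work from infinity. Suppose that $V_1,V_2$ have the same S-matrices. We show in turn that $q=V_1-V_2$ is square summable, rapidly decreasing, finitely supported, and zero. This order is modelled on the proof of absence of embedded eigenvalues by Froese-Herbst \cite{FH}, and the third step is a nonlinear relative of Helgason's support theorem \cite{He}. At distance $R$ multiple scattering is weak, but only by the factor $R^{1-\rho}$. Hence no estimate may lose a fixed power of $R$, and this is the main difficulty.

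In \S 2 we recall the forward problem, and note that at $\lambda=0$ the analogue of Faddeev's directional Green operator \cite{Fa76} is exactly causal in the diagonal directions. In \S 3 we estimate off-shell matrix elements of $q$ by on-shell ones, with logarithmic loss in the Schatten classes. This lowers the Schatten index of the Born amplitude of $q$ step by step from $\infty$ to $2$. Rapid decay is proved in \S 4. In \S 5 we prove a measure estimate, by which the waves running almost parallel to a diagonal hyperplane control all the others. The uniqueness theorem is derived from it in \S 6.

For odd $d$ the energy $0$ is not a threshold. For even $d$ it is one, and we do not settle the problem in that case (see Remark 6.5).

We write $\langle n\rangle=(1+|n|^2)^{1/2}$ and $|n|_1=\sum_j|n_j|$. The characteristic function of a set $E$ is $1_E$, and $1_R$ stands for $1_{\{|n|\leq R\}}$. We write $X\lesssim Y$ if $X\leq CY$, and $X\sim Y$ if also $Y\lesssim X$. Small positive constants are denoted by $c$. The operator norm is $\|\cdot\|=\|\cdot\|_\infty$, and $\|\cdot\|_p$ is the Schatten norm. For operators $T(\lambda)$ depending on $\lambda\in J$, $\|T\|_{p,J}$ is the norm of $\|T(\lambda)\|_p$ in $L^p(J)$. Finally, $|k|$ is the distance from $k$ to $0$ on the torus ${\bf T}^d={\bf R}^d/(2\pi{\bf Z})^d$, whose measure has total mass one.

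\section{Schr\"odinger operators on the lattice}

\subsection{Discrete Schr\"odinger operator}
Let $e_1,\dots,e_d$ be the standard basis, and
$$
(H_0u)(n)=\sum_{j=1}^d\{u(n+e_j)+u(n-e_j)\},\qquad H=H_0+V.
$$
The free operator of \cite{IK} is $d/2-H_0/4$, so our energy $0$ is the energy $d/2$ there. We always assume the following.

\medskip\noindent
{\bf (A-1)} {\it $d\geq3$ is odd, $V$ is real, and $|V(n)|\lesssim\langle n\rangle^{-1-\gamma}$ for some $0<\gamma<1$.}
\medskip

Put $\widehat u(\xi)=\sum_ne^{-in\cdot\xi}u(n)$. Then $H_0$ is the Fourier multiplier $h(D)$, where
$$
a(\xi)=\sum_{j=1}^de^{i\xi_j},\qquad h=2\Re a .
$$
We put $v=\nabla h$ and $\one=(1,\dots,1)$. Since $a(\xi+s\one)=e^{is}a(\xi)$, the nonempty set $Z=\{a=0\}$ is a union of closed lines $\zeta+{\bf R}\one$.

\begin{lemma}\label{geom}
(1) $v\neq0$ where $|h|<2$.

\noindent
(2) If $\zeta\in Z$, the numbers $e^{2i\zeta_j}$ take at least three values. On $Z$, the vectors $\nabla\Re a$ and $\nabla\Im a$ are linearly independent and orthogonal to $\one$.

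\noindent
(3) Let $\eta\in{\bf T}^d$, $0\neq w\in{\bf C}^d$, and let $J\ni0$ be an open interval. There is a short segment of points $\theta$ on which $h(\eta+\theta)\in J$, and at whose ends $\Re\sum_jw_je^{i\theta_j}$ has opposite signs.
\end{lemma}

Proof. At a critical point, $h/2$ is a sum of $d$ terms $\pm1$. This gives (1). If the $e^{2i\zeta_j}$ took at most two values, all $e^{i\zeta_j}$ would lie in $\{\pm z,\pm z'\}$ with $z,z'$ independent over ${\bf R}$, and $a(\zeta)=0$ would force $d$ to be even. In particular the $e^{i\zeta_j}$ span ${\bf C}$ over ${\bf R}$, and (2) follows.

For (3), choose $\theta$ with $\eta+\theta\in Z$. On the line $\theta+{\bf R}\one$ we have $h(\eta+\cdot)=0$, and the given function has a zero. Being an eigenfunction of the Laplacian, it takes both signs near each of its zeros. \qed

\medskip
We shall use the following standard fact on sublevel sets.

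\begin{lemma}\label{sub}
Let $g$ be real and smooth near $x_0$. Suppose that $dg(x_0)\neq0$, or that the Hessian at $x_0$ has rank at least $2$. Then, in a neighborhood of $x_0$, the set $\{|g-y|\leq\epsilon\}$ has measure $\lesssim\epsilon\log(2+1/\epsilon)$. This is uniform in $y\in{\bf R}$ and under small smooth perturbations of $g$.
\end{lemma}

Proof. The first case is clear. Otherwise the Morse lemma with parameters brings $g$ to the form $\pm x_1^2\pm x_2^2+g_0(x_3,x_4,\dots)$, and one integrates in $x_1,x_2$. \qed

\subsection{Green operators}
For $|\lambda|\leq1$, let $M_\lambda=\{h=\lambda\}$ carry the measure $\delta(h-\lambda)d\xi$, and put $\FF(\lambda)u=\widehat u|_{M_\lambda}$. Let $R_0(z)=(H_0-z)^{-1}$ and $R_0^\pm(\lambda)=R_0(\lambda\pm i0)$. We often omit $\lambda$. Let $\ell^2_\pm$ have the norm $\|\langle n\rangle^{\pm(1/2+\gamma/4)}u\|_{\ell^2}$, so that $V:\ell^2_-\to\ell^2_+$ is compact.

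By the limiting absorption principle (\cite{AH}, \cite[Theorem 2.6, Lemma 3.1]{IK}), $R_0^\pm(\lambda):\ell^2_+\to\ell^2_-$ is norm continuous, $R_0^+-R_0^-=2\pi i\FF^*\FF$, and
\begin{equation}\label{AH}
\|\FF1_R\|\lesssim R^{1/2},\qquad\|1_RR_0^\pm1_{R'}\|\lesssim(RR')^{1/2},\qquad R,R'\geq1.
\end{equation}
For $\sigma\in\{\pm1\}^d$ we define, at the energy $0$, the convolution operator
$$
G_\sigma=R_0^+(0)-2\pi i\,\FF(0)^*1_{\{\sigma\cdot v>0\}}\FF(0).
$$
It obeys the second bound in (\ref{AH}), and $H_0G_\sigma=1$, $G_\sigma^*=G_{-\sigma}$. If $\FF(0)f=0$, then $G_\sigma f=R_0^\pm(0)f$ for every $\sigma$.

\begin{lemma}\label{green}
(1) The kernel $G_\sigma(n)$ vanishes for $\sigma\cdot n\geq0$.

\noindent
(2) $1+G_\sigma V$ is invertible on $\ell^2_-$. If $(1+G_\sigma V)u$ vanishes on $\{\sigma\cdot n\geq\tau\}$, so does $u$.

\noindent
(3) $1+R_0^\pm(\lambda)V$ is invertible on $\ell^2_-$ for $\lambda$ near $0$.
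\end{lemma}

Proof. By reflection we may take $\sigma=\one$. Put $t=\one\cdot n$ and $\xi=\xi'+s\one$ with $\xi'_d=0$. If $a(\xi')\neq0$, then $h$ has two zeros $s_\pm$ as a function of $s$, with $\partial_sh=\pm2|a|$. By residues, $(2\pi)^{-1}\int e^{its}(h-i\epsilon)^{-1}ds$ is bounded by $1/(2|a|)$, and tends to $ie^{its_\pm}/(2|a|)$ for $\pm t\geq0$. By Lemma \ref{geom} (2), $1/|a|$ is integrable. We obtain (1), and also
\begin{equation}\label{Gformula}
G_{\one}(n)=\int e^{in\cdot\xi'}\,\frac{i(e^{its_-}-e^{its_+})}{2|a(\xi')|}\,d\xi',\qquad t<0.
\end{equation}

Let $\Pi_\tau=1_{\{t\geq\tau\}}$. By (1), $\Pi_\tau G_{\one}V=\Pi_\tau G_{\one}V\Pi_{\tau+1}$, and the norm of this operator on $\ell^2_-$ tends to $0$ as $\tau\to+\infty$. So $\Pi_\tau(1+G_{\one}V)u=0$ implies $u=0$ for large $t$, and then for $t\geq\tau$ by downward induction. The Fredholm alternative gives (2).

If $u=-R_0^\pm(0)Vu$, then $(R_0^\pm Vu,Vu)$ is real. Hence $\FF Vu=0$, so $u=-G_{\one}Vu$ and $u=0$. The Fredholm alternative and continuity give (3). \qed

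\subsection{Scattering matrix}
Let $I\subset(-1/4,1/4)$ be an open interval containing $0$, on whose closure Lemma \ref{green} (3) holds. Put
$$
\Phi^\pm(\lambda)=(1+R_0^\pm V)^{-1}\FF^*=\FF^*-R_0^\pm V\Phi^\pm,\qquad\Phi=\Phi^+ .
$$
We recall the stationary theory (\cite{Ya}; compare \cite[\S 3]{IK}). The wave operators $W_\pm={\rm s\text{-}lim}_{\tau\to\pm\infty}e^{i\tau H}e^{-i\tau H_0}$ exist, and for $\chi\in C_0^\infty(I)$
\begin{equation}\label{stat}
W_-\chi(H_0)=\int\chi(\lambda)\Phi(\lambda)\FF(\lambda)\,d\lambda,\qquad W_\pm\chi(H_0)W_\pm^*=\chi(H).
\end{equation}
The fiber of $W_+^*W_-$ at $\lambda\in I$ is the unitary operator
$$
\mathcal S(\lambda)=1-2\pi i\,\FF(\lambda)V\Phi(\lambda)
$$
on $L^2(M_\lambda)$, the S-matrix.

From now on $V_1,V_2$ satisfy (A-1), the interval $I$ serves for both, and we assume

\medskip\noindent
{\bf (A-2)} {\it $\mathcal S_1(\lambda)=\mathcal S_2(\lambda)$ for almost every $\lambda\in I$.}
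\medskip

\noindent
As $\FF^*\mathcal S_j\FF$ is continuous in $\lambda$, this holds for all $\lambda\in I$. We put
$$
q=V_1-V_2,\qquad U(\lambda)=\Phi_2-\Phi_1,\qquad f(\lambda)=V_1\Phi_1-V_2\Phi_2 .
$$
Then
\begin{equation}\label{basic}
\FF f=0,\qquad U=R_0^+f=R_0^-f,\qquad f=q\Phi_2-V_1U.
\end{equation}

\section{Estimates in Schatten classes}

We study the Born amplitude $B(\lambda)=\FF q\FF^*$. By (\ref{AH}), $\|B\|_{\infty,I}<\infty$. In this section $J\subset I$ is an open interval containing $0$, and $2\leq p\leq\infty$.

\subsection{Off-shell matrix elements}
We describe operators on $\ell^2$ by their kernels in the Fourier variables $(\xi,\eta)$. Thus $q$ has the kernel $\widehat q(\xi-\eta)$. Let $z(\xi)=(e^{i\xi_1},\dots,e^{i\xi_d})\in{\bf C}^d={\bf R}^{2d}$. Let $\cA$ be the Banach algebra of functions
$$
m(\xi,\eta)=\int e^{i(y\cdot z(\xi)-y'\cdot z(\eta))}d\mu(y,y'),
$$
normed by the infimum of the total variations of $\mu$. As in the theory of double operator integrals \cite{BS}, we put
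$$
m\star T=\int e^{iy\cdot z(D)}Te^{-iy'\cdot z(D)}d\mu .
$$
This multiplies the kernel of $T$ by $m$. It preserves weak convergence of bounded sequences, and $\|m\star T\|_p\leq\|m\|_\cA\|T\|_p$. We put
$$
w=z(\xi)-z(\eta),\qquad F_\theta=h(\xi+\theta)-h(\eta+\theta)=2\Re\sum_jw_je^{i\theta_j}.
$$
Smooth functions belong to $\cA$. If $\beta$ is a Schwartz function and $\Lambda$ is a real linear map, then $\|\beta(\Lambda w)\|_\cA$ is bounded independently of $\Lambda$.

The translation $(\xi,\eta)\to(\xi+\theta,\eta+\theta)$ does not change $\widehat q(\xi-\eta)$. We use it to move a pair $(\xi,\eta)$ onto the energy shell.

\begin{lemma}\label{move}
Let $\theta(s)$, $0\leq s\leq1$, be a path made of at most two segments of length at most $1$. Let $\|m\|_\cA\leq1$ and $\|m\,\partial_sF_{\theta(s)}\|_\cA\leq\epsilon$. Suppose that on $\supp m$ we have $F_{\theta(0)}<0<F_{\theta(1)}$ and $h(\eta+\theta(s))\in J$ for all $s$. Then
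$$
\|m\star q\|_p\lesssim\epsilon^{1-1/p}\|B\|_{p,J}.
$$
\end{lemma}

Proof. For a bounded family $T(\lambda)$ on $L^2(M_\lambda)$, let ${\bf T}=\int_J\FF^*T\FF\,d\lambda$, an operator of norm $\|T\|_{\infty,J}$. Let ${\bf T}_\theta=e^{-i\theta\cdot n}{\bf T}e^{i\theta\cdot n}$ and
$$
\mathcal RT=\int_0^1(m\,\partial_sF_{\theta(s)})\star{\bf T}_{\theta(s)}\,ds .
$$
Then $\|\mathcal RT\|\leq\epsilon\|T\|_{\infty,J}$.

Suppose $\|T\|_{2,J}<\infty$. Then ${\bf T}$ has a kernel $T(\xi,\eta)\delta(F_0)$, and $\|T\|_{2,J}^2=\iint|T|^2\delta(F_0)$. By the area formula, the kernel of $\mathcal RT$ is
\begin{equation}\label{zeros}
m(\xi,\eta)\sum_s{\rm sgn}(\partial_sF_{\theta(s)})\,T(\xi+\theta(s),\eta+\theta(s)),
\end{equation}
summed over the simple zeros of $s\mapsto F_{\theta(s)}$. Their number is bounded, since on each segment this function solves a linear differential equation of order $2d$ with bounded constant coefficients. So the squared modulus of (\ref{zeros}) is at most
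$$
C\epsilon\int_0^1|T(\xi+\theta(s),\eta+\theta(s))|^2\delta(F_{\theta(s)})\,ds .
$$
Thus $\|\mathcal RT\|_2\lesssim\epsilon^{1/2}\|T\|_{2,J}$. Complex interpolation gives $\|\mathcal RT\|_p\lesssim\epsilon^{1-1/p}\|T\|_{p,J}$.

The signs in (\ref{zeros}) add up to $1$ almost everywhere on $\supp m$. Hence $\mathcal R(\FF q\FF^*)=m\star q$ when $q$ is finitely supported. The general case follows on replacing $q$ by $1_Rq$, since both sides converge in norm as $R\to\infty$. \qed

\medskip
Take a smooth partition $\sum_\varrho b(r/\varrho)=1$ on $r>0$, with $\varrho$ dyadic and $\supp b\subset[1/2,2]$. Put $q_\varrho=b(|w|/\varrho)\star q$. Since $|w|$ is a function of $k=\xi-\eta$ with $|w|\sim|k|$, the operator $q_\varrho$ is again a potential. Moreover $q=\sum_\varrho q_\varrho$ in norm, as one sees by approximating $q$ by $1_Rq$.

\begin{lemma}\label{off}
(1) $\|q_\varrho\|_p\lesssim\varrho^{1-1/p}\|B\|_{p,J}$. In particular $\|q\|_p\lesssim\|B\|_{p,J}$.

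\noindent
(2) Let $\chi\in C_0^\infty(J)$, $L\geq1$ and $K_L=\{\chi(h(\eta))(F_0+2i/L)^{-1}\}\star q$. Then
$$
\|K_L\|_p\lesssim L^{1/p}\log^3(2L)\,\|B\|_{p,J}.
$$
\end{lemma}

Proof. By Lemma \ref{geom} (3) and compactness, a fixed finite partition of unity in $(\eta,w/\varrho)$ splits $b(|w|/\varrho)$ into pieces to which Lemma \ref{move} applies. Since $F_\theta$ is linear in $w$, we have $\epsilon\lesssim\varrho$. This proves (1).

For (2), write $(F_0+2i/L)^{-1}=\sum_\ell\ell\,\beta_\ell(\ell F_0)$. Here $\ell$ is dyadic, $c\leq\ell\leq L$, and the $\beta_\ell$ are bounded in $C_0^\infty([-2,2])$. It suffices to bound each term of $K_L$ by $C\ell^{1/p}\log^2(2L)\|B\|_{p,J}$. Let $A$ be a large constant. By (1), the $q_\varrho$ with $\varrho\leq A/\ell$ contribute $O(\ell^{1/p})\|B\|_{p,J}$.

There are $O(\log 2L)$ values $\varrho>A/\ell$. On the support of $\chi(h(\eta))\beta_\ell(\ell F_0)b(|w|/\varrho)$ we have $|F_0|\leq2/\ell$, and
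\begin{equation}\label{Fs}
F_{se_j}=F_0-2(1-\cos s)\Re w_j-2\sin s\,\Im w_j .
\end{equation}
Put $\kappa_0=A_1(\varrho/\ell)^{1/2}$. A dyadic partition in $\Im w$, followed by a finite partition, splits this multiplier into $O(\log2L)$ pieces $m$. They are bounded in $\cA$ and are of two kinds.

(a) On $\supp m$ we have $|\Im w|\leq2\kappa$ and $\pm\Im w_j\geq c\kappa$, with fixed $j$, fixed sign and $\kappa\geq\kappa_0$. We take the segment between $\pm\delta e_j$, where $\delta=A_2/(\ell\kappa)$. At its ends the last term of (\ref{Fs}) has opposite signs and modulus at least $cA_2/\ell$. The middle term is $O(A_2^2A_1^{-2}/\ell)$. So $F_\theta$ changes sign if first $A_2$, and then $A_1$, is chosen large.

(b) On $\supp m$ we have $|\Im w|\leq2\kappa$ with $\kappa=\kappa_0$. For large $A$, both $|\Im w|$ and $|\sum_j\Re w_j|$ are small compared with $\varrho$. So we may arrange that $\Re w_j\geq c\varrho$ and $\Re w_{j'}\leq-c\varrho$ with fixed $j,j'$. We take the path from $\delta e_j$ through $0$ to $\delta e_{j'}$, where $\delta=A_3(\ell\varrho)^{-1/2}$. At its ends the middle term of (\ref{Fs}) has opposite signs and modulus at least $cA_3^2/\ell$. The last term is $O(A_1A_3/\ell)$. So $F_\theta$ changes sign if $A_3$ is large.

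In both cases $\delta\lesssim A^{-1/2}$. We choose $A$ last, so that $h(\eta+\theta)\in J$ along the path. Also $\|m\,\partial_sF_{\theta(s)}\|_\cA\lesssim\delta(\varrho\delta+\kappa)\lesssim1/\ell$. Lemma \ref{move} gives $\ell\|m\star q\|_p\lesssim\ell^{1/p}\|B\|_{p,J}$, and (2) follows. \qed

\subsection{Multiple scattering}
Let $\sum_L\varphi_L=1$, $L=1,2,4,\dots$, be a smooth dyadic partition of unity in $n$, with $\langle n\rangle\sim L$ on $\supp\varphi_L$. Consider a family $u(\lambda)$, $\lambda\in I$, of operators from a Hilbert space to functions on ${\bf Z}^d$. We call it a {\it wave of size $M$} if
$$
\|1_Lu\|\lesssim ML^{1/2},\qquad\|\varphi_L(H_0-\lambda)u\|\lesssim ML^{-1/2}
$$
for all $L$ and $\lambda$. By (\ref{AH}), $\FF^*$ and $\Phi_j^\pm$ are waves of size $1$. Likewise $R_0^\pm\varphi_RV_j\Phi_j^\pm$ is a wave of size $R^{-\gamma}$, and its rank is $O(R^d)$.

Let $u,u'$ be waves of size $1$. By (A-1),
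\begin{equation}\label{crude}
\|u'^*\varphi_Lqu\|\lesssim L^{-\gamma}.
\end{equation}
Let $z=\lambda+i/L$. If $\phi$ is a smooth cutoff at scale $L$ supported in $\langle n\rangle\sim L$, then $\|(H_0-z)\phi u\|\lesssim L^{-1/2}$. Therefore
\begin{equation}\label{sandwich}
\|u'^*\varphi_Lqu\|_p\lesssim L^{-1}\|R_0(\bar z)\,\widetilde q\,R_0(z)\|_p,
\end{equation}
where $\widetilde q$ may be taken to be either $q$ or $\varphi_Lq$.

\begin{lemma}\label{pair}
If $J'$ is relatively compact in $J$ and $u,u'$ are waves of size $1$, then $\|u'^*\varphi_Lqu\|_{p,J'}\lesssim\log^3(2L)\|B\|_{p,J}$.
\end{lemma}

Proof. Take $\chi=1$ near $\overline{J'}$ in Lemma \ref{off}. Comparing kernels, we have
$$
R_0(\bar z)qR_0(z)=K_LR_0(z)-R_0(\bar z)K_L+R_0(\bar z)q\,(1-\chi(H_0))R_0(z).
$$
Here $(1-\chi(H_0))R_0(z)$ is bounded for $\lambda\in J'$. For a fixed operator $T$ we have $\|R_0(\lambda\pm i/L)T\|_{p,J'}\lesssim L^{1-1/p}\|T\|_p$. This is immediate for $p=2,\infty$ and follows in general by interpolation. The same holds with $T$ on the left. Now use (\ref{sandwich}) and Lemma \ref{off}. \qed

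\begin{theorem}\label{L2}
Under (A-2), $q\in\ell^2$ and $\int_{|k|\leq\varrho}|\widehat q(k)|^2dk\lesssim\varrho$ for all $\varrho>0$.
\end{theorem}

Proof. By (\ref{basic}), $f=(1+V_1R_0^+)^{-1}q\Phi_2$, and so $(\Phi_1^-)^*q\Phi_2=0$. This reads
$$
B=(R_0^-V_1\Phi_1^-)^*q\,\Phi_2+\FF\,q\,R_0^+V_2\Phi_2 .
$$
Insert $V_j=\sum_R\varphi_RV_j$ in the two displayed factors $V_j$, and $q=\sum_L\varphi_Lq$. Then $B=\sum B_{R,L}$, where $B_{R,L}$ has rank $O(R^d)$.

Suppose $\|B\|_{p,J}<\infty$. Let $J'\ni0$ be a smaller interval and $1/p'=\min\{1/2,1/p+\gamma/(2d)\}$. The rank bound, Lemma \ref{pair} and (\ref{crude}) give
$$
\|B_{R,L}\|_{p',J'}\lesssim R^{\gamma/2}\|B_{R,L}\|_{p,J'}\lesssim R^{-\gamma/2}\min\{\log^3(2L),R^dL^{-\gamma}\}.
$$
This is summable over dyadic $L$ and $R$, so $\|B\|_{p',J'}<\infty$. Starting from $p=\infty$, we reach $p=2$ in finitely many steps. Lemma \ref{off} (1) then proves the theorem. \qed

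\section{Decay of the difference of potentials}

For $L\geq1$ put
$$
\|g\|_{(L)}^2=\int\frac{|\widehat g(k)|^2}{|k|+1/L}\,dk,\qquad x_L=\|\varphi_Lq\|_{(L)},\qquad y_L=L^{-1/2}\|\varphi_LU\|_{2,I}.
$$
The weights at $k$ and $k'$ differ at most by the factor $1+L|k-k'|$. So multiplication by $\phi(n/L)$, $\phi\in C_0^\infty$, is bounded in $\|\cdot\|_{(L)}$ uniformly in $L$. Also $\|\varphi_Lq\|_{\ell^2}\lesssim x_L$.

\begin{lemma}\label{start}
If $u,u'$ are waves of size $1$, then $\|u'^*\varphi_Lqu\|_{2,I}\lesssim\log(2L)\,x_L$. Moreover $x_L+y_L\lesssim\log^3(2L)$.
\end{lemma}

Proof. We use (\ref{sandwich}) with $\widetilde q=\varphi_Lq$ and integrate in $\lambda$. This gives
$$
\|u'^*\varphi_Lqu\|_{2,I}^2\lesssim L^{-1}\int|\widehat{\varphi_Lq}(k)|^2\int\frac{d\eta}{F_0(\eta+k,\eta)^2+L^{-2}}\,dk .
$$
Here $F_0=-4\sum_j\sin(k_j/2)\sin(\eta_j+k_j/2)$. Up to translations in $\eta$, the functions $F_0/|k|$ lie in a compact family of nonzero functions $\sum_js_j\sin\eta_j$. At a critical zero of such a function, the Hessian is diagonal, nonzero and of trace zero, hence of rank at least $2$. By Lemma \ref{sub}, the inner integral is $\lesssim L\log(2L)/(|k|+1/L)$. This proves the first claim.

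Theorem \ref{L2} gives $x_L^2\lesssim\log(2L)$. Next, $\varphi_RU=u'^*q\Phi_2$, where $u'=(1+R_0^-V_1)^{-1}R_0^-\varphi_R$ is a wave of size $R^{1/2}$ and rank $O(R^d)$. By the first claim and (\ref{crude}),
$$
y_R\lesssim\sum_L\min\{\log^2(2L),R^{d/2}L^{-\gamma}\}\lesssim\log^3(2R).
$$
The lemma is proved. \qed

\medskip
The next two lemmas show that $x_R$ and $y_R$ are controlled from the outside.

\begin{lemma}\label{Ulemma}
For every $N$,
$$
y_R\lesssim\sum_{L\geq cR}\big(\log(2L)\,x_L+L^{-\gamma}y_L\big)+C_NR^{-N}.
$$
\end{lemma}

Proof. Fix a unit vector $\omega$. Take $\psi\in C^\infty({\bf T}^d)$ such that, on $\{|h|\leq1\}$, we have $\psi=0$ where $v\cdot\omega\geq|v|/2$ and $\psi=1$ where $v\cdot\omega\leq-|v|/2$. By (\ref{basic}), $U=\widetilde Rf$ with
$$
\widetilde R=\psi(D)R_0^++(1-\psi(D))R_0^- .
$$
Away from $M_\lambda$ the symbol of $\widetilde R$ is smooth. Near $M_\lambda$ we use $R_0^\pm=\pm i\int_0^\infty e^{\mp i\tau(H_0-\lambda)}d\tau$, whose phase has the gradient $n\mp\tau v(\xi)$. If $n$ lies in a narrow cone around $\omega$, this gradient is $\gtrsim|n|+\tau$ on the relevant supports. So the kernel $\widetilde R(n)$ decreases rapidly in that cone, uniformly in $\lambda\in I$.

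It follows that, on the part of $\supp\varphi_R$ in a smaller cone, the terms $\varphi_Lf$ with $L<cR$ contribute $O(R^{-N})$. For $L\geq cR$ we write $f=q\Phi_2-V_1U$. To the first term we apply Lemma \ref{start}, as $\widetilde R^*\varphi_R$ is a wave of size $R^{1/2}$. To the second we apply (\ref{AH}), which also holds for $\widetilde R$. Finitely many cones cover ${\bf R}^d$. \qed

\begin{lemma}\label{qlemma}
For every $N$,
$$
x_R\lesssim\sum_{L\geq cR}L^{-\gamma}(x_L+y_L)+C_NR^{-N}.
$$
\end{lemma}

Proof. {\it Step 1. An equation for $q$.} Take $\chi\in C_0^\infty(I)$ with $\chi=1$ near $0$, and put
$$
K=\int\chi(\lambda)U(\lambda)\Phi_2(\lambda)^*d\lambda=\chi(H_2)-W_{1,-}\chi(H_0)W_{2,-}^* .
$$
By (A-2), both $W_{j,-}$ may be replaced by $W_{j,+}$. Hence $K(\tau)=e^{i\tau H_0}Ke^{-i\tau H_0}$ tends weakly to $0$ as $\tau\to\pm\infty$. By (\ref{stat}), $\|\varphi_LK\|_2\lesssim L^{1/2}y_L$. Since $H_1K-KH_2=q\chi(H_2)$, we have
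$$
[H_0,K]=q\chi(H_0)+E,\qquad E=q(\chi(H_2)-\chi(H_0))-V_1K+KV_2 .
$$
By Duhamel's formula, the $n$-th row of $\chi(H_2)-\chi(H_0)$ has $\ell^2$-norm $O(\langle n\rangle^{-1-\gamma})$. So, for any fixed $c$, the operators $E_L=\varphi_LE\,1_{\{|n|\geq cL\}}$ satisfy
\begin{equation}\label{EL}
L^{1/2}\|E_L\|_2\lesssim L^{-\gamma}(x_L+y_L).
\end{equation}

For $T\geq1$ let $\delta_T=(2\pi)^{-1}\int e^{-(\tau/T)^2}e^{i\tau F_0}d\tau$, a positive approximation of $\delta(F_0)$. An integration by parts in $\tau$ shows that $\delta_T\star[H_0,K]$ is bounded and tends weakly to $0$ as $T\to\infty$. Let $\diag$ denote the diagonal of a matrix on ${\bf Z}^d$. Then, for each $m\in\cA$,
\begin{equation}\label{weak}
\diag\big((m\delta_T)\star(q\chi(H_0)+E)\big)\to0\quad\text{pointwise.}
\end{equation}
We note that if $E'$ is Hilbert-Schmidt, the Fourier transform of $\diag E'$ is $\int E'(\eta+k,\eta)d\eta$.

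{\it Step 2. Choice of $m$.} Fix a unit vector $\omega$. After reflections, $\one\cdot\omega\geq1$. We construct $m=m_0+m_1$, supported where $\chi(h(\eta))=1$ and $|h(\xi)|<1$, such that with $\xi=\eta+k$
\begin{equation}\label{mprop}
\int m\,\delta_T\,d\eta\to1\ \text{ boundedly for }k\neq0,\qquad\int|m|^2\delta_T\,d\eta\lesssim|k|.
\end{equation}

Small $k$ are treated by a version of the inversion formula for the planar X-ray transform. Let $F'=\one\cdot(v(\xi)-v(\eta))=-2\Im(a(\xi)-a(\eta))$, the derivative of $F_0$ along $(\one,\one)$. Put
$$
m_0=\pi\beta(\xi-\eta)\,g(a(\eta))\,|F'| .
$$
Here $\beta,g\geq0$ are smooth with small supports, $\beta=1$ near $0$, $g$ is radial, and $\int g(a(\eta))d\eta=1$. On the lines $(\xi+s\one,\eta+s\one)$ the function $F_0$ is a sinusoid in $s$, which for $k\neq0$ is nonzero on almost every line. Thus $\int_0^{2\pi}|F'|\delta_T\,ds$ is at most $2$ and tends to $2$. So $\int m_0\delta_T\,d\eta\to\beta(k)$. The second bound in (\ref{mprop}) holds for $m_0$ because $|F'|\lesssim|k|$. Since $F'$ is bounded, $|F'|=\int\kappa(\tau')e^{i\tau'F'}d\tau'$ with $\kappa\in L^1$. Hence $m_0\in\cA$.

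Now let $k\neq0$. By Lemma \ref{geom} (3), $F_0(\eta+k,\eta)$ changes sign in a ball on which $\chi(h(\eta))=1$. Its zero set there has dimension $d-1\geq2$. Its critical zeros form a set of dimension at most $d-2$. The set $\{v\in{\bf R}\omega\}$ has dimension at most $1$, since $v$ is finite-to-one. So there is a regular zero at which neither $v(\eta)$ nor $v(\eta+k)$ is parallel to $\omega$. We take bump functions near such zeros, normalize them, and patch them by a partition of unity in $k$. This gives a smooth $m_1$, vanishing near $k=0$, with $\int m_1\delta(F_0)d\eta=1-\beta(k)$. Thus (\ref{mprop}) holds.

{\it Step 3. Localization.} By (\ref{weak}), (\ref{mprop}) and Theorem \ref{L2},
\begin{equation}\label{recon}
q=-\lim_{T\to\infty}\diag\big((m\delta_T)\star E\big).
\end{equation}
Let $n_0$ lie in a narrow cone around $\omega$. The coefficient of the matrix entry $E(n,n')$ in the value of (\ref{recon}) at $n_0$ is an integral with smooth amplitude in $(\xi,\eta)$ and phase
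$$
\xi\cdot(n_0-n)-\eta\cdot(n_0-n')+\tau F_0+\tau'F',
$$
where $\tau'=0$ for $m_1$. Put $X(\xi)=n_0+\tau v(\xi)-2\tau'\nabla\Im a(\xi)$. The gradient of the phase is $(X(\xi)-n,\,n'-X(\eta))$, and on the support of the amplitude
$$
|X(\xi)|\sim|X(\eta)|\sim|n_0|+|\tau|+|\tau'| .
$$
For $m_1$ this holds by the choice of the zeros. For $m_0$ it follows from Lemma \ref{geom} (2), because $\xi,\eta$ are close to $Z$ and $\one\cdot\omega\geq1$. By integration by parts, the coefficient is therefore $O((|n_0|+|n|+|n'|)^{-N})$, uniformly in $T$, unless $|n|\sim|n'|\gtrsim|n_0|$.

For $|n_0|\sim R$ we may thus replace $E$ in (\ref{recon}) by $\sum_{L\geq cR}E_L$, with an error $O(R^{-N})$. Let $g_L=\diag((m\delta_T)\star E_L)$. By the Cauchy-Schwarz inequality, (\ref{mprop}), and the trace estimate (\ref{AH}) in $\xi$,
$$
\int\frac{|\widehat g_L(k)|^2}{|k|}dk\lesssim\iint_{|h(\xi)|<1}|E_L(\xi,\eta)|^2\delta_T\,d\xi d\eta\lesssim L\|E_L\|_2^2 .
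$$
We multiply by $\varphi_R$ and by a smooth conic partition of unity. Then (\ref{EL}) proves the lemma. \qed

\begin{theorem}\label{rapid}
Under (A-2), $q(n)=O(|n|^{-N})$ for every $N$.
\end{theorem}

Proof. Suppose that $A\geq0$ and $x_R+y_R=O(R^{-A+\epsilon})$ for all $\epsilon>0$. By Lemma \ref{start} this is true for $A=0$. Lemma \ref{qlemma} improves the exponent $A$ to $A+\gamma$ for $x_R$. Lemma \ref{Ulemma} then does so for $y_R$. The theorem follows by induction. \qed

\section{Estimates of level sets at the center of the spectrum}

This section is independent of the potentials. For $k\in{\bf T}^d$ let
$$
g(\xi)=\tfrac12h(\xi-k)=\Re\sum_ju_je^{i\xi_j},\qquad u_j=e^{-ik_j}.
$$
We exclude the null set of $k$ for which all $u_j$ are equal. All constants are independent of $k$. Let $\Delta$ be the distance from $k$ to $\{0,\pi\one\}$.

\begin{lemma}\label{global}
For $\epsilon_1,\epsilon_3>0$,
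$$
\big|\{|\Re a|\leq\epsilon_1,\ |g|\leq\epsilon_3\}\big|\lesssim\frac{\epsilon_1\epsilon_3}{\Delta+\epsilon_1+\epsilon_3}\log\Big(2+\frac1{\epsilon_1\epsilon_3}\Big).
$$
\end{lemma}

Proof. The measure is $\lesssim\min(\epsilon_1,\epsilon_3)$ by Lemma \ref{geom} (1). So we may assume $\epsilon_1+\epsilon_3\leq c\Delta$. Write $\cos(k_j/2)=A_+^{1/2}c_j$ and $\sin(k_j/2)=A_-^{1/2}s_j$ with unit vectors $(c_j),(s_j)$. Then $(A_+A_-)^{1/2}\sim\Delta$, and
\begin{equation}\label{rel}
A_+c_j^2+A_-s_j^2=1\ \text{ for all }j,\qquad A_\pm\geq0,\qquad A_++A_-=d .
\end{equation}
Put $p=\xi-k/2$, $g_+=\sum c_j\cos p_j$ and $g_-=\sum s_j\sin p_j$. Then $\Re a$ and $g$ are $A_+^{1/2}g_+\mp A_-^{1/2}g_-$. So our set is the preimage under $(g_+,g_-)$ of a parallelogram $P$ near the origin, with $|P|\sim\epsilon_1\epsilon_3/\Delta$.

The parameters satisfying (\ref{rel}) form a compact set. We claim that, for all of them, the following holds at every common zero of $g_\pm$. The differentials $dg_\pm$ do not both vanish. If $x\,dg_++y\,dg_-=0$ with $x^2+y^2=1$, then the Hessian of $xg_++yg_-$ has rank at least $2$ on the hyperplane $\ker dg_+\cap\ker dg_-$.

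Granting this, we locally take one linear combination of $g_\pm$ as a coordinate, and apply Lemma \ref{sub} to the other on its level sets. By the concavity of $\epsilon\log(2+1/\epsilon)$, the measure is $\lesssim|P|\log(2+1/|P|)$, as required.

If $dg_+=dg_-=0$, then for each $j$ either $s_j=\sin p_j=0$ or $c_j=\cos p_j=0$. By (\ref{rel}) and $g_\pm=0$, each of these two classes has an even number of indices. This is impossible.

Let $x\,dg_++y\,dg_-=0$. The Hessian is diagonal with entries $-\lambda_j$, where $\lambda_j^2=x^2c_j^2+y^2s_j^2$ and $\sum\lambda_j=0$. Restriction to a hyperplane lowers the rank at most by $2$.

Suppose $xy\neq0$. Then no $\lambda_j$ vanishes, which suffices if $d\geq5$. We have $\cos p_j=xc_j/\lambda_j$ and $\sin p_j=ys_j/\lambda_j$, so $g_\pm=0$ and (\ref{rel}) give $\sum1/\lambda_j=0$. For $d=3$ this contradicts $\sum\lambda_j=0$.

Suppose $y=0$; the case $x=0$ is symmetric. Let $\mathcal J=\{j\,;\,c_j\neq0\}$. On $\mathcal J$ we have $\sin p_j=0$, and $|\mathcal J|\geq2$. The hyperplane has the normal $(s_j\cos p_j)$. The claim is clear if $|\mathcal J|\geq4$, or if this normal has a nonzero component outside $\mathcal J$. Otherwise $s_j\sin p_j=\pm A_-^{-1/2}$ outside $\mathcal J$, and $g_-=0$ forces $d-|\mathcal J|$ to be even. So $\mathcal J=\{1,2,3\}$, say. The determinant of the Hessian on the intersection of the hyperplane with ${\bf R}^3$ is a positive multiple of
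$$
D=s_1^2\lambda_2\lambda_3+s_2^2\lambda_1\lambda_3+s_3^2\lambda_1\lambda_2 .
$$
By (\ref{rel}) and $\sum\lambda_j=0$, we get $A_-D=\lambda_2\lambda_3+\lambda_1\lambda_3+\lambda_1\lambda_2=-\frac12\sum\lambda_j^2\neq0$. \qed

\medskip
Write $u_j=u_0+b\omega_j$, where $b>0$ and $\omega\in{\bf C}^d$ is a unit vector with $\sum\omega_j=0$. Put $\beta(\xi)=\sum_j\omega_je^{i\xi_j}$, so that $g=\Re(u_0a)+b\Re\beta$. For $0<\epsilon_1\leq\epsilon_2$ and $\epsilon_3\geq0$ we define
\begin{align*}
\mu_k(\epsilon)&=\big|\{|\Re a|\leq\epsilon_1,\ |\Im a|\leq\epsilon_2,\ |g|\leq\epsilon_3\}\big|,\\
\Lambda(\zeta)&=\epsilon_1|\Re u_0|+\epsilon_2|\Im u_0|+b(|\beta(\zeta)|+\epsilon_2),\qquad
\nu_k(\epsilon)=\int_Z\frac{d\zeta}{\Lambda(\zeta)+\epsilon_3}.
\end{align*}
What matters about $\nu_k$ is that it decreases in each $\epsilon_j$.

\begin{lemma}\label{box}
There is $r>0$ such that $\mu_k(\epsilon)\gtrsim\epsilon_1\epsilon_2\epsilon_3\,\nu_k(\epsilon)$ if $\epsilon_2\leq r$. For all $0<\epsilon_1\leq\epsilon_2$ and $\epsilon_3>0$,
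$$
\mu_k(\epsilon)\lesssim\epsilon_1\epsilon_2\epsilon_3\,\nu_k(\epsilon)\log\Big(2+\frac1{\epsilon_3}+\frac{\epsilon_2}{\epsilon_1}\Big).
$$
\end{lemma}

Proof. For $\epsilon_2\geq r$ the upper bound follows from Lemma \ref{global}, because then $\Lambda\lesssim\epsilon_1+\epsilon_2\Delta$. Let $\epsilon_2\leq r$. As coordinates of a point $\xi$ near $Z$ we use the nearest point $\zeta\in Z$ and
$$
a(\xi)=\epsilon_1X+i\epsilon_2Y,\qquad|X|,|Y|\leq1.
$$
Then $d\xi\sim\epsilon_1\epsilon_2\,d\zeta\,dX\,dY$. Over each line $\zeta+s\one$ of $Z$ lies a solid torus with coordinates $(s,X,Y)$, on which $\Lambda$ is constant.

{\it The lower bound.} On the solid torus $|\nabla g|\lesssim\Lambda$, and $g$ is odd under $(s,X,Y)\to(s+\pi,-X,-Y)$. Let $\vartheta$ be the proportion of the torus on which $|g|\leq\epsilon_3$. The truncation of $g$ at $\pm\epsilon_3$ has mean zero. So the $L^1$ Poincar\'e inequality gives $\epsilon_3(1-\vartheta)\lesssim\Lambda\vartheta$, that is, $\vartheta\gtrsim\epsilon_3/(\Lambda+\epsilon_3)$. We integrate over the lines.

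{\it The upper bound on exceptional lines.} Call a line exceptional if $k-2\zeta$ is within a small distance $r'$ of ${\bf R}\one$. On any line, by rotation covariance,
$$
\sum_ju_je^{i\xi_j}=b\beta(\zeta)e^{is}+\alpha_1a+\alpha_2e^{2is}\bar a+O(|a|^2).
$$
If $k-2\zeta\in{\bf R}\one$, differentiation gives $\alpha_1=0$ and $|\alpha_2|=1$. Also $b\sim1$ by Lemma \ref{geom} (2). So on an exceptional line $\Lambda\sim b|\beta(\zeta)|+\epsilon_2$. For small $r,r'$, the quotient of $g$ by this last quantity is a small smooth perturbation of a function
$$
g_0=\Re(A_1e^{is})+A_2\Re\{e^{i(2s+\phi)}(\kappa X-iY)\},
$$
with $|A_1|+A_2=1$, $A_2\geq0$ and $0\leq\kappa\leq1$. If $A_2=0$, then $g_0$ has no critical zero. If $A_2>0$, then $\partial_Y^2g_0=0$, and $\partial_s\partial_Yg_0\neq0$ wherever $\partial_Yg_0=0$. By Lemma \ref{sub} and compactness, $\vartheta\lesssim\epsilon_3(\Lambda+\epsilon_3)^{-1}\log(2+1/\epsilon_3)$. We now fix $r'$.

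{\it The upper bound on the other lines.} Let $\Lambda_0=\epsilon_1|\Re u_0|+\epsilon_2|\Im u_0|+b$, so that $\nu_k\gtrsim1/(\Lambda_0+\epsilon_3)$. For small $r$, the function $g/\Lambda_0$ is a small smooth perturbation of
$$
g_0=A_1X+A_2Y+A_3\Re\beta(\zeta),\qquad|A_1|+|A_2|+|A_3|=1,
$$
on $Z\times[-1,1]^2$. By Lemma \ref{sub} and compactness, it suffices to show that the Hessian of $g_0$ has rank at least $2$ at each critical zero for which $(\omega,\zeta)$ is a limit of non-exceptional pairs.

At a critical zero, $A_1=A_2=0$. Since $\partial_s\beta=i\beta$, we also have $\beta(\zeta)=0$ and $\partial_s^2g_0=0$. If the rank is at most $1$, this forces $d\,\partial_sg_0=0$. Hence $d\beta=0$ on the tangent space $\ker da$ of $Z$. This means that
$$
\omega_j=\alpha+\alpha'e^{-2i\zeta_j},\qquad\alpha'\neq0 .
$$
By Lemma \ref{geom} (2), the $\omega_j$ include three distinct points of the circle with center $\alpha$ and radius $|\alpha'|$. The entries of the approximating vectors lie on circles with center $-u_0/b$ and radius $1/b$, which must converge to this circle. So the corresponding $u_j$ converge to $\alpha'|\alpha'|^{-1}e^{-2i\zeta_j}$. The approximating pairs are then eventually exceptional, a contradiction. \qed

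\section{Inverse scattering}

We now fix $\lambda=0$. For an operator such as $U=U(0)$, we write $U(n)$ for its $n$-th row, a linear functional on $L^2(M_0)$. By (\ref{basic}), $U=G_\sigma f$, and so
\begin{equation}\label{Usigma}
U=(1+G_\sigma V_1)^{-1}G_\sigma q\Phi_2\qquad\text{for every }\sigma .
\end{equation}
Given $n$, choose $\sigma$ with $\sigma\cdot n=|n|_1$. By Lemma \ref{green}, $U(n)$ involves only the values $q(n')$ with $|n'|_1>|n|_1$. Hence $\|U(n)\|$ decreases rapidly, by Theorem \ref{rapid}.

We work with one diagonal direction; the others are obtained by reflection. Let $t=\one\cdot n$, $G=G_{\one}$ and $\Psi=(1+GV_2)^{-1}\FF^*$. By the definition of $G$, we have $\Psi=\Phi_2\Theta$ and $\Phi_2=\Psi\Theta'$ with bounded operators $\Theta,\Theta'$. Put $Y=U\Theta$. Then
\begin{equation}\label{Yeq}
Y=(1+GV_1)^{-1}Gq\Psi,\qquad H_1Y=q\Psi,\qquad U=Y\Theta'.
\end{equation}
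In particular $\|Y(n)\|\sim\|U(n)\|$. We put
$$
N(\tau)=\|1_{\{t\geq\tau\}}Y\|_2,\qquad\varepsilon=\gamma/10 .
$$
The next lemma says that if $Y$ is negligible above a slab, it is much larger in a thinner slab just below.

\begin{lemma}\label{slab}
Let $R$ be large and $L=R^{1+\varepsilon}$. Let $\ell\geq1$, $\tau$, $T$ be integers with $R/2\leq\tau-\ell$ and $\tau\leq T\leq L+1$. Put
$$
\ell'=T-\tau+\ell+1,\qquad e=N(T)+\|1_{\{|n|_1\geq L\}}Y\|_2 .
$$
(1) If $\ell'\leq3R^{2\varepsilon}\ell$, then $N(\tau)\leq R^{-\varepsilon}N(\tau-\ell)+R^3e$.

\noindent
(2) If $\ell=1$ and $\ell'\leq2R^{3\varepsilon}$, then $N(\tau)\leq R^3e$.
\end{lemma}

Proof. Let $\Omega=\{t\leq T,\ |n|_1\leq L+1\}$ and $\widetilde Y=1_\Omega Y$. Let $\chi(t)$ be $0$ for $t\leq\tau-\ell$, $1$ for $t\geq\tau$, and linear in between. With $q'=\chi1_\Omega q$, (\ref{Yeq}) gives
\begin{equation}\label{local}
\chi H_0\widetilde Y=q'\Psi+E,\qquad\|E\|_2\lesssim R^{-1-\gamma}N(\tau-\ell+1)+e .
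\end{equation}
All terms are supported in $\{\tau-\ell\leq t\leq T+1,\ |n|\leq2L\}$.

Put $p(\xi)=|\Re a|+|a|/\ell'$, and let $P_s$ be the Fourier multiplier $1_{\{p\leq s\}}$. Then
\begin{equation}\label{thin}
\|P_s1_{2L}\|\lesssim\min\{(sL)^{1/2},\ s\ell'L\}.
\end{equation}
The first bound comes from (\ref{AH}). For the second, $a$ can locally replace two of the coordinates near $Z$. We use the Cauchy-Schwarz inequality in the corresponding two components of $n$, and Parseval's formula in the others.

Let $0<\delta\leq R^{-\gamma}$, $s_0=\delta/L$, and
$$
Q^2=\ell'\int|\widehat{q'}(k)|^2\,\nu_k(s_0,s_0\ell',0)\,dk<\infty .
$$

{\it Step 1.} We claim that
\begin{equation}\label{twosided}
\|P_{s_0}q'\Psi\|_2\gtrsim s_0Q,\qquad\|(p(D)+1/L)^{-1}q'\Psi\|_2\lesssim Q\log L .
\end{equation}
The set $\{p\leq s\}$ contains the box $\{|\Re a|\leq s/4,\ |\Im a|\leq s\ell'/4\}$, and lies in the box four times as large. Letting $\epsilon_3\to0$ in the lower bound of Lemma \ref{box}, we get
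$$
\|P_{s_0}q'\FF^*\|_2^2=\int|\widehat{q'}(k)|^2\int_{p\leq s_0}\delta(h(\xi-k))\,d\xi\,dk\gtrsim s_0^2Q^2 .
$$
For $s\geq s_0$ we sum the upper bound over dyadic $\epsilon_3\geq1/L$, and use the monotonicity of $\nu_k$. This gives
\begin{equation}\label{upper}
\begin{split}
\|P_sq'R_0(i/L)\|_2^2&=\int|\widehat{q'}(k)|^2\int_{p\leq s}\frac{d\xi}{h(\xi-k)^2+L^{-2}}\,dk\\
&\lesssim s^2Q^2L\log L .
\end{split}
\end{equation}

By causality, $\Psi=\FF^*+u$ on $\{t\geq R/2\}$, where $u=-G1_{\{t\geq R/2\}}V_2\Psi$. By (\ref{AH}), $\|1_{4L}u\|\lesssim L^{1/2}R^{-\gamma}$ and $\|H_0u\|\lesssim R^{-1/2-\gamma}$. Hence, after a smooth cutoff equal to $1$ on $\{|n|\leq2L\}$, both $\FF^*$ and $u$ have the form $R_0(i/L)g$. Here $\|g\|\lesssim L^{-1/2}$ for $\FF^*$, and $\|g\|\lesssim L^{-1/2}R^{\varepsilon-\gamma}$ for $u$. By (\ref{upper}), the contribution of $u$ to the first norm in (\ref{twosided}) is $o(s_0Q)$ as $R\to\infty$. The second bound follows by summing (\ref{upper}) over dyadic $s\geq1/L$.

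{\it Step 2. Estimate of $Q$.} We have
$$
\chi H_0=H_0\chi-a(D)\{\chi(t)-\chi(t-1)\}-\bar a(D)\{\chi(t)-\chi(t+1)\}.
$$
On $\{p\leq s_0\}$ we have $|h|\leq2s_0$ and $|a|\leq s_0\ell'$. Apply $P_{s_0}$ to (\ref{local}), and use (\ref{thin}) and (\ref{twosided}). We obtain
\begin{equation}\label{Qbound}
Q\lesssim\frac{\ell'}{\ell}\,\delta^{1/2}N(\tau-\ell)+L\min\{\delta^{-1/2},\ell'\}\,\|E\|_2 .
\end{equation}

{\it Step 3. Estimate of $N(\tau)$.} Since $\widetilde Y$ is finitely supported, $\widetilde Y=GH_0\widetilde Y$. By causality, $\widetilde Y=G(q'\Psi+E)$ on $\Omega\cap\{t\geq\tau\}$. There we may replace the kernel $G(n)$ by $G(n)1_{\{t\geq-\ell'\}}\phi(n/L)$, where $\phi\in C_0^\infty$ equals $1$ on the ball of radius $4$.

Summing the geometric series in (\ref{Gformula}), we see that the Fourier transform of $G(n)1_{\{t\geq-\ell'\}}$ is $O(1/p)$. In any ball of radius $r\leq1$, the set $\{p\leq s\}$ occupies a proportion $\lesssim\min\{s/r,(s\ell'/r)^2\}$. As $p$ is Lipschitz, the mean of $1/p$ over the ball of radius $r$ around $\xi$ is therefore $\lesssim\log(2\ell')/(p(\xi)+r)$. So the Fourier transform of the modified kernel is $\lesssim(p+1/L)^{-1}\log L$. By (\ref{twosided}),
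$$
N(\tau)\lesssim\log^2L\;(Q+L\|E\|_2)+e .
$$
Together with (\ref{local}) and (\ref{Qbound}), this yields
$$
\frac{N(\tau)}{\log^2L}\lesssim\frac{\ell'}{\ell}\,\delta^{1/2}N(\tau-\ell)+L\min\{\delta^{-1/2},\ell'\}\big(R^{-1-\gamma}N(\tau-\ell+1)+e\big).
$$

For (1), take $\delta=R^{-\gamma}$. The coefficient of $N(\tau-\ell)$ on the right is then $O(R^{-3\varepsilon})$. For (2), let $\delta\to0$. The first term disappears. The coefficient of $N(\tau-\ell+1)=N(\tau)$ is $O(R^{-6\varepsilon})$, so this term is absorbed on the left. \qed

\begin{lemma}\label{finite}
$U(n)=0$ for all but finitely many $n$.
\end{lemma}

Proof. Suppose not. Then $M(R)=\|1_{\{|n|_1\geq R\}}U\|_2$ is positive and rapidly decreasing. So there are arbitrarily large $R$ with
$$
M(R^{1+\varepsilon})\leq R^{-5}M(R),
$$
for otherwise iteration would give a polynomial lower bound. The set $\{|n|_1\geq R\}$ is the union of the half-spaces $\{\sigma\cdot n\geq R\}$. After a reflection, there are therefore arbitrarily large $R$ such that, with $L=R^{1+\varepsilon}$,
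$$
N(R)>0,\qquad\|1_{\{|n|_1\geq L\}}Y\|_2\leq R^{-4}N(R).
$$

Call a pair of integers $\tau<T$ a {\it drop} if $\tau\leq\lceil R\rceil$, $T\leq\lceil L\rceil$ and $N(T)\leq R^{-4}N(\tau)$. Then $(\lceil R\rceil,\lceil L\rceil)$ is a drop. For every drop, $R^3e\leq N(\tau)/2$.

Let $(\tau,T)$ be a drop with $\tau\geq3R/4$ and width $D=T-\tau>R^{3\varepsilon}$. Put $\ell=\lceil DR^{-2\varepsilon}\rceil$ and $j_0=\lceil5/\varepsilon\rceil$. For $0\leq j<j_0$, Lemma \ref{slab} (1) applies to the drop $(\tau-j\ell,T)$ and gives
$$
N(\tau-j\ell)\leq2R^{-\varepsilon}N(\tau-(j+1)\ell).
$$
Hence $(\tau-j_0\ell,\tau)$ is a drop, of width $j_0\ell\leq DR^{-\varepsilon}$.

We repeat this step, starting from $(\lceil R\rceil,\lceil L\rceil)$. The total decrease of $\tau$ is $O(R^{1-\varepsilon})$, so $\tau\geq3R/4$ throughout. We arrive at a drop of width at most $R^{3\varepsilon}$. For this drop, Lemma \ref{slab} (2) gives $N(\tau)\leq N(\tau)/2$. This contradicts $N(\tau)\geq N(R)>0$. \qed

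\medskip
We come to the main result.

\begin{theorem}\label{main}
Let $d\geq3$ be odd. Let $V_1,V_2$ be real potentials on ${\bf Z}^d$ with $|V_j(n)|\leq C\langle n\rangle^{-\rho}$ for some $\rho>1$. If $\mathcal S_1(\lambda)=\mathcal S_2(\lambda)$ for almost every $\lambda$ in a neighborhood of $0$, then $V_1=V_2$. In particular, the scattering operator determines the potential.
\end{theorem}

Proof. We first show that the rows $\Psi(n)$, for $n$ in one hyperplane $\{t=\tau\}$, are linearly independent. Let $g$ be finitely supported in this hyperplane, with $\Psi^*g=0$. Then $g'=(1+V_2G_{-\one})^{-1}g$ satisfies $\FF g'=0$. So $u=G_{-\one}g'=G_{\one}g'$ solves
$$
(1+G_{\pm\one}V_2)u=G_{\pm\one}g
$$
for both signs. By Lemma \ref{green}, $u$ vanishes both for $t\geq\tau$ and for $t\leq\tau$. Hence $g=H_2u=0$.

By Lemma \ref{finite}, $Y$ is finitely supported, and so is $q\Psi=H_1Y$. Since no row of $\Psi$ vanishes, $q$ is finitely supported.

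Suppose $q\neq0$, and let $\tau$ be the largest value of $t$ on its support. By (\ref{Yeq}) and Lemma \ref{green}, $Y=0$ for $t\geq\tau$. For $\zeta\in Z$ it follows that
$$
\sum_{t=\tau}e^{-in\cdot\zeta}q(n)\Psi(n)=\sum_{t=\tau}e^{-in\cdot\zeta}\sum_{j=1}^dY(n-e_j)=\overline{a(\zeta)}\sum_{t=\tau-1}e^{-in\cdot\zeta}Y(n)=0 .
$$
By linear independence, $q=0$ on $\{t=\tau\}$. This contradiction proves the theorem. \qed

\bigskip\noindent
{\bf Remark 6.4.} The center of the spectrum is singled out already in the Born approximation. At the energy $\lambda$, that approximation sees $\widehat V$ only on $M_\lambda-M_\lambda$. Since $h(\xi+\pi\one)=-h(\xi)$, this set contains $\pi\one$ only for $\lambda=0$.

\bigskip\noindent
{\bf Remark 6.5.} For even $d$, the function $h$ has critical points on $M_0$, and (\ref{AH}) fails at $\lambda=0$. The natural decay scale at that energy is then different: on ${\bf Z}^2$, Ganguly-Liu \cite{GL} show that a potential of order $|n|^{-2}$ can produce an eigenvalue at $0$. Whether the scattering operator determines every short-range potential in even dimensions is left open. Our proof also gives no reconstruction procedure.

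\end{document}
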